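\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\tb}{\widetilde B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{hs}}}
\newcommand{\hh}[1]{\|#1\|_{\dot H^{1/2}}}
\newcommand{\dn}[1]{[\![#1]\!]}
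\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Mesoscopic statistics of the free sum on all scales]{Central limit theorem for the free sum of matrices\\ on all mesoscopic scales, in the bulk and at the edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=A+UBU^*$, with $A$, $B$ deterministic and $U$ Haar unitary or orthogonal. We prove that mesoscopic linear eigenvalue statistics of $H$, in the regular bulk and near regular edges, are asymptotically Gaussian as soon as the number of eigenvalues in the spectral window diverges, however slowly. The test function may be any compactly supported, absolutely continuous function in $H^{1/2}$. This solves the edge problem left open by Bao, Schnelli and Xu, and removes the non-degeneracy condition from their bulk theorem. The proof combines Ward identities with a dimension-free bound for divergences on the group. It also gives an averaged local law for $H$ with no loss of a factor $N^\epsilon$.
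\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be deterministic Hermitian $N\times N$ matrices, and let $U$ be a Haar distributed unitary or orthogonal matrix. By Voiculescu's theorem \cite{Vo} (see \cite{CS} for the orthogonal group), $A$ and $UBU^*$ are asymptotically free. The eigenvalues $\lambda_1,\dots,\lambda_N$ of the \emph{free sum} $H=A+UBU^*$ therefore follow the free additive convolution $\mu=\mu_A\boxplus\mu_B$ of the spectral distributions of $A$ and $B$. Fluctuations around this law are measured by the linear statistics
\begin{equation}\label{L}
\cL(f):=\sum_{i=1}^Nf(\lambda_i)-N\int_\R f\,\dd\mu .
\end{equation}
For a fixed analytic $f$ they are asymptotically Gaussian, with no normalization \cite{CMSS,PS}.

This paper concerns mesoscopic test functions, $f(x)=g((x-E)/\eta)$ with $\eta\to0$. Bao, Schnelli and Xu \cite{BSX} proved a universal central limit theorem (CLT) for $E$ in the regular bulk. They assumed that $g\in C^2_c$, that $N^{-1+c}\le\eta\le N^{-c}$, and that the derivative of the limiting Stieltjes transform does not vanish at $E$; they suggested that the last condition might be unnecessary. At a regular edge they indicated how to reach $\eta\gg N^{-2/5}$, and posed the full range $\eta\gg N^{-2/3}$ as an open problem. We know of no later progress on these two questions.

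Our main result, Theorem~\ref{main}, answers both. It establishes the CLT under the condition
\begin{equation}\label{count}
N\mu([E-\eta,E+\eta])\to\infty ,
\end{equation}
which is also necessary. In the bulk \eqref{count} reads $N\eta\to\infty$, and at an edge it reads $N^{2/3}\eta\to\infty$. The crossover between the two is included. No condition is placed on the derivative of the Stieltjes transform. The function $g$ need only be absolutely continuous with finite $H^{1/2}$ norm, so Lipschitz and $H^1$ functions are allowed.

We use the Ward identities of the Haar measure and the approximate subordination functions of \cite{PV,Ka}, and the characteristic function method of \cite{LP,LS1,BSX}. The local laws for the free sum in \cite{BES2,BES3,BES4} lose a factor $N^\epsilon$, which is too much for \eqref{count}. We prove an averaged local law with no such loss; for $\beta$-ensembles, a law of this kind is due to Bourgade, Mody and Pain \cite{BMP}. The main tool is an analogue on the group of Meyer's inequality from Malliavin calculus \cite{Me}, which follows from Bakry's bound on Riesz transforms \cite{Bak}. It takes the place of the partial randomness decomposition used in \cite{BES2,BES3,BES4,BSX}.

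Mesoscopic CLTs on all scales are known for the classical compact groups \cite{So} and the circular $\beta$-ensembles \cite{La}. On polynomial scales they hold for Wigner matrices \cite{HK,LS1} and, in the bulk, for matrices with correlated entries \cite{EL}. The edge limit appears in \cite{BW,LSX}, and cusps of Wigner-type matrices are treated in \cite{Ri}. Rough test functions were studied on the global scale for Wigner matrices in \cite{SW,LS2}. For the microscopic statistics of the free sum see \cite{CL,JP}.

Section~\ref{s:results} states the results, and Section~\ref{s:prelim} collects the tools. Section~\ref{s:clt} derives the CLT from two local laws, which are proved in Sections~\ref{s:local} and~\ref{s:two}. Two auxiliary lemmas are proved in the Appendix.

For a matrix $X$ we write $\tr X=N^{-1}\Tr X$ and $\hs X=\tr{X^*X}^{1/2}$, and $\|X\|$ is the operator norm. For a random variable, $\|Z\|_p=(\E|Z|^p)^{1/p}$, and
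\[
Z=\cO(\psi)\quad\text{means}\quad \|Z\|_p\le C_p\psi\ \text{ for every }p<\infty .
\]
Such bounds can be multiplied and integrated, by the inequalities of H\"older and Minkowski. The symbols $O$, $\lesssim$ and $\sim$ refer to deterministic constants independent of $N$, and $N$ is always large. We write $z=x+\ii y$ and $z_j=x_j+\ii y_j$. A subscript $j=1,2$ means evaluation at $z_j$, and $\partial_j=\partial/\partial z_j$.

\section{Main results}\label{s:results}

\subsection{Setup}
Let $A$, $B$ be real diagonal matrices with uniformly bounded norms. Let $U$ be Haar distributed on $U(N)$ (symmetry parameter $\bb=2$) or on $O(N)$ ($\bb=1$). Put
\[
\tb=UBU^*,\qquad H=A+\tb,\qquad G(z)=(H-z)^{-1},\qquad s(z)=\tr{G(z)},\qquad \theta=\frac2\bb-1 .
\]
We keep the standing assumption of \cite{BSX}.

\begin{assumption}\label{ass}
The spectral distributions $\mu_A$, $\mu_B$ converge weakly to $\mu_\alpha$, $\mu_\beta$. Neither limit is a point mass, and at least one has more than two points in its support.
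\end{assumption}

Let $m_A(w)=\int(t-w)^{-1}\dd\mu_A(t)$ and $h_A(w)=-1/m_A(w)-w$, and likewise for the indices $B,\alpha,\beta$. Let $m$ be the Stieltjes transform of $\mu=\mu_A\boxplus\mu_B$. The subordination functions $u=\omega_B$ and $v=\omega_A$ are analytic self-maps of $\C^+$ with
\begin{equation}\label{sub}
m=m_A(u)=m_B(v),\qquad u+v-z=-1/m ;
\end{equation}
see \cite{Bi,BB}. Equivalently, $v=z+h_A(u)$ and $u=z+h_B(v)$. We extend $m,u,v$ to the lower half-plane by reflection, and set
\[
M_A(z)=(A-u(z))^{-1},\qquad M_B(z)=(\tb-v(z))^{-1}.
\]

The \emph{regular bulk} is the open set on which $\mu_\alpha\boxplus\mu_\beta$ has a continuous, positive and finite density, as in \cite{BSX}. We need one fact about it, from \cite[Lemmas 3.2--3.4]{BES1} (see also \cite[Lemma 3.1]{BSX}). At a point $E_0$ of the regular bulk, the subordination functions of $(\mu_\alpha,\mu_\beta)$ have boundary values $u_0,v_0$ with
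\begin{equation}\label{bulkfact}
u_0,v_0\in\C^+,\qquad h_\alpha'(u_0)h_\beta'(v_0)\ne1 .
\end{equation}

\begin{definition}\label{edge}
A point $E_0\in\R$ is a \emph{regular edge} if there are real numbers $u_0$, $v_0$, at distances bounded below from the spectra of $A$ and $B$ respectively, such that $m_\alpha(u_0)=m_\beta(v_0)=:m_0\ne0$ and
\[
\Phi(m_0)=E_0,\qquad\Phi'(m_0)=0,\qquad\Phi''(m_0)\ne0 .
\]
Here $\Phi(t)=m_\alpha^{-1}(t)+m_\beta^{-1}(t)+1/t$, and the inverses are taken near $u_0$ and $v_0$.
\end{definition}

Changing the signs of $A$ and $B$ if necessary, we always assume $\Phi''(m_0)>0$. By Lemma~\ref{det}, $\mu$ then has a square-root upper edge at a point $E_*=E_*(N)\to E_0$.

\begin{remark}
The definition allows inner edges, and requires no rate of convergence in Assumption~\ref{ass}. It covers the edges considered in \cite{BES4}. Indeed, suppose that $\mu_\alpha$ and $\mu_\beta$ have densities that behave like powers with exponents in $(-1,1)$ at their upper endpoints, and that $A$, $B$ have no outliers above these. To the right of the support, the Nevanlinna representation gives $h_\alpha''<0<h_\alpha'$, and $h'_\alpha$ runs from $\infty$ to $0$. The same holds for $h_\beta$. Thus $1-h'_\alpha(m_\alpha^{-1}(t))h'_\beta(m_\beta^{-1}(t))$ increases from $-\infty$ to $1$ with positive derivative. It is a positive multiple of $\Phi'(t)$, so its zero gives a regular edge.
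\end{remark}

\subsection{Main results}
With $\widehat g(t)=(2\pi)^{-1/2}\int g(x)e^{-\ii tx}\dd x$, put
\[
\hh g^2=\int_\R|t||\widehat g(t)|^2\dd t=\frac1{2\pi}\iint\frac{(g(x)-g(x'))^2}{(x-x')^2}\dd x\,\dd x',\qquad
\|g\|_*=\hh g+\|g'\|_{L^1}.
\]
The norm $\|\cdot\|_*$ is invariant under translations and dilations. Call $g:\R\to\R$ \emph{admissible} if it is absolutely continuous, compactly supported, and $\hh g<\infty$. From now on Assumption~\ref{ass} is in force, and $E_0$ is either a point of the regular bulk or a regular edge.

\begin{theorem}[Mesoscopic CLT on all scales]\label{main}
Let $E=E(N)\in\supp\mu$ and $\eta=\eta(N)>0$ satisfy $E\to E_0$, $\eta\to0$ and \eqref{count}. Let $g$ be admissible and $f(x)=g((x-E)/\eta)$. Then $\cL(f)$ converges, in distribution and with all moments, to a Gaussian random variable in the following cases.
\begin{enumerate}
\item[(i)] If $E_0$ is in the regular bulk, or if $E_0$ is a regular edge and $(E_*-E)/\eta\to\infty$, the limit has
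\[
\text{mean }0\qquad\text{and variance }\ \frac1{\bb\pi}\hh g^2 .
\]
\item[(ii)] If $E_0$ is a regular edge and $(E_*-E)/\eta\to\kappa\in[0,\infty)$, the limit has
\[
\text{mean }\Big(\frac2\bb-1\Big)\frac{g(\kappa)}4\qquad\text{and variance }\ \frac1{2\bb\pi}\hh{g_\kappa}^2,\qquad g_\kappa(x):=g(\kappa-x^2).
\]
\end{enumerate}
\end{theorem}

The proof uses two further results, which seem to be new as well.

\begin{theorem}[Local law]\label{local}
There is $r>0$ such that, uniformly in deterministic diagonal matrices $D$ with $\|D\|\le1$ and in $z\in\cD_r:=\{|x-E_0|\le r,\ 0<|y|\le r\}$,
\[
\tr{D(G(z)-M_A(z))}=\cO\Big(\frac1{N|y|}\Big).
\]
\end{theorem}

\begin{proposition}[Moment bound]\label{moment}
Uniformly in admissible $f$ supported in $[E_0-r/4,E_0+r/4]$, we have $\cL(f)=\cO(\|f\|_*)$.
\end{proposition}

\begin{remark}
Condition \eqref{count} cannot be weakened. If it fails and $g\ge0$ is supported in $[-1,1]$, then $\cL(f)$ is bounded below along a subsequence, so it has no non-degenerate Gaussian limit. The last condition of Assumption~\ref{ass} cannot simply be dropped either. If $\mu_A=\mu_B=\frac12(\delta_{-1}+\delta_1)$, then $H$ anticommutes with the almost surely invertible matrix $A-\tb$, and $\cL(f)=0$ for every odd $f$.
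\end{remark}

\begin{remark}
The edge remark in the arXiv version of \cite{BSX} has the constant $1/(\bb\pi)$ where (ii) has $1/(2\bb\pi)$. The latter is the one that matches (i) as $\kappa\to\infty$, since $g_\kappa$ then consists of two distant copies of $g$, up to an asymptotically affine change of variables.
\end{remark}

\begin{remark}
Finiteness of $\hh g$ is needed for the variance in (i) to make sense. We do not know whether absolute continuity can be dropped. We also do not treat cusps, or points at which the subordination functions reach the spectra of $A$ or $B$.
\end{remark}

\subsection{Outline of proof}
Each Ward identity says that a combination of traces is the divergence of a vector field on the group. Lemma~\ref{meyer} bounds all moments of a divergence by the derivative of the field. Applied to fields with one resolvent, it gives Theorem~\ref{local}. Applied to fields with two resolvents, it identifies the variance kernel (Proposition~\ref{two}). Applied to a superposition of fields, it gives the $H^{1/2}$ part of Proposition~\ref{moment}.

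The two-resolvent identities leave one scalar undetermined. The equation for it used in \cite{BSX} degenerates at some zeros of $m'$. We choose this scalar so that it is unchanged when $A$ and $B$ are exchanged. It then satisfies two equations, which never degenerate together.

\section{Preliminaries}\label{s:prelim}

\subsection{Subordination functions and the variance kernel}
Define
\begin{gather*}
a(z_1,z_2)=\frac{\tr{M_A(z_1)M_A(z_2)}}{m_1m_2}-1,\qquad b(z_1,z_2)=\frac{\tr{M_B(z_1)M_B(z_2)}}{m_1m_2}-1,\\
\Delta(z_1,z_2)=1-ab,\qquad k(z_1,z_2)=-\frac{\partial_1\Delta}{\Delta}.
\end{gather*}
The function $\Delta$ is that of \cite{BSX}. Since $a$ and $b$ are the difference quotients of $h_A$ at $u_1,u_2$ and of $h_B$ at $v_1,v_2$, the equations \eqref{sub} give
\begin{equation}\label{quot}
\Delta\,\frac{u_1-u_2}{z_1-z_2}=1+b,\qquad \Delta\,\frac{v_1-v_2}{z_1-z_2}=1+a .
\end{equation}
For $z_1=z_2$ the quotients are read as $u'$ and $v'$. Set
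\[
\rho(z)=\begin{cases}1&\text{in the bulk},\\ |z-E_*|^{1/2}&\text{at an edge},\end{cases}\qquad\qquad n(z)=N|y|\rho(z).
\]
On $\cD_r$ we have $|y|^{1/2}\lesssim\rho\lesssim1$.

\begin{lemma}\label{det}
For small $r>0$, the following hold uniformly in $z,z_1,z_2\in\cD_r$.
\begin{enumerate}
\item[(a)] $|m|\sim1$ and $|u|+|v|+\|M_A\|+\|M_B\|\lesssim1$.
\item[(b)] $|\Delta(z,z)|\sim\rho$, $\ |u'|+|v'|\lesssim1/\rho$, $\ |u_1-u_2|+|v_1-v_2|\lesssim\rho_1+\rho_2$, and $|\im m|\lesssim\rho$.
\item[(c)] $|1+a|+|1+b|\gtrsim1$ and $\Delta\neq0$.
\item[(d)] In the bulk, $\mu$ has density $\sim1$ on $[E_0-r,E_0+r]$, and
\[
k(z_1,z_2)=-\frac{\mathbf 1(y_1y_2<0)}{z_1-z_2}+O(1).
\]
\item[(e)] At an edge, there is a real $E_*\to E_0$ such that $\mu$ has density $\sim\sqrt{(E_*-x)_+}$ on $[E_0-r,E_0+r]$. With $w=\sqrt{z-E_*}$, $\re w>0$,
\[
k(z_1,z_2)=-\frac1{2w_1(w_1+w_2)}+O(1/\rho_1).
\]
\end{enumerate}
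\end{lemma}

The proof is in the Appendix. We fix such an $r$.

\subsection{Divergences on the group}
As $B$ is diagonal, we may replace $O(N)$ by $SO(N)$. Put $Y^\sharp=Y-\theta Y^T$. For a Lipschitz function $F$ of $U$, let
\[
\partial_YF=\frac{\dd}{\dd t}\Big|_{t=0}F(e^{tY^\sharp}U)
\]
when $Y$ is anti-Hermitian ($\bb=2$) or real ($\bb=1$). Extend this to all $Y\in\C^{N\times N}$ by complex linearity. Then
\begin{equation}\label{dG}
\partial_YG=-G[Y^\sharp,\tb]G .
\end{equation}
Let $|\nabla F|=\sup\{|\partial_YF|:\hs Y\le1\}$. For a matrix-valued Lipschitz function $X$, let $\partial X$ be the linear map $Y\mapsto\partial_YX$ of $\C^{N\times N}$, and define
\[
\dv X=N^{-2}\,\mathrm{trace}(\partial X),\qquad \dn X=N^{-1}\|\partial X\|_{\mathrm{HS}} .
\]
Invariance of the Haar measure gives
\begin{equation}\label{ibp}
\E[F\dv X]=-N^{-2}\,\E\big[\partial_YF|_{Y=X}\big].
\end{equation}
Evaluation on matrix units gives two rules.
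\begin{enumerate}
\item[(R1)] A term $PY^\sharp Q$ in $\partial_YX$ contributes $\tr P\tr Q-\frac\theta N\tr{PQ^T}$ to $\dv X$, and at most $2\hs P\hs Q$ to $\dn X$.
\item[(R2)] A term $(\partial_YF)Q$ contributes at most $N^{-2}|\nabla F|\hs Q$ to $|\dv X|$, and at most $N^{-1}|\nabla F|\hs Q$ to $\dn X$.
\end{enumerate}

\begin{lemma}\label{meyer}
For $2\le p<\infty$ we have $\|\dv X\|_p\le C_pN^{-1}\|\dn X\|_p$, where $C_p$ depends only on $p$.
\end{lemma}

This too is proved in the Appendix.

The matrix $U^*HU=B+U^*AU$ is the same model with $A$ and $B$ exchanged. Hence each statement about traces has a \emph{mirror image}, obtained by the exchanges $A\leftrightarrow\tb$, $u\leftrightarrow v$, $a\leftrightarrow b$, $M_A\leftrightarrow M_B$. The quantity $|\nabla F|$ is unaffected, because $U\mapsto U^*$ is an isometry of the bi-invariant metric.

\subsection{The Ward identity}
Throughout, $D$ and $D'$ are deterministic diagonal matrices of bounded norm. Define
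\[
\cE(D)=\tr{D(G-M_A)},\qquad \epsilon_A=\tr{(A-u)G}-1=\cE(A-u),\qquad T[D](z_1,z_2)=\tr{G_1D[G_2,A]},
\]
and let $\epsilon_B$ be the mirror image of $\epsilon_A$. By \eqref{sub},
\begin{equation}\label{sum}
s-m=m(\epsilon_A+\epsilon_B).
\end{equation}

\begin{lemma}\label{ward}
For every $w\in\C$,
\begin{equation}\label{W}
\dv(GD)=s\tr{D((A-w)G-1)}-\tr{(A-w)G-1}\tr{DG}-\frac\theta NT[D](z,z).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dG} and (R1), and since all matrices are symmetric when $\theta=1$,
\[
\dv(GD)=\tr{G\tb}\tr{GD}-s\tr{\tb GD}-\frac\theta N\tr{DG[G,\tb]} .
\]
Substituting $\tb G=1-(A-z)G$ gives the first two terms of \eqref{W} with $w=z$, and their sum does not depend on $w$. Finally, $[G,\tb]=-[G,A]$ and $[A,D]=0$ give $\tr{DG[G,\tb]}=T[D](z,z)$.
\end{proof}

\section{Proof of Proposition \ref{moment} and Theorem \ref{main}}\label{s:clt}

In this section we use Theorem~\ref{local}, its mirror image, and the following local law for two resolvents. Put $T_A=T[M_A(z_1)]$ and $W_A=\dv(GM_A)$, and let $T_B$, $W_B$ be their mirror images. Set
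\[
K(z_1,z_2)=\frac{u_1'T_A(z_1,z_2)+v_1'T_B(z_1,z_2)}{m_1}.
\]

\begin{proposition}\label{two}
Let $z_1,z_2\in\cD_{r/2}$ satisfy $|y_1|\sim|y_2|$, $|z_1-z_2|\lesssim|y_1|$ and $n(z_1)\ge1$. Then
\[
K-k=\cO\Big(\frac1{|y_1|\,n(z_1)}\Big),\qquad \partial_2(K-k)=\cO\Big(\frac1{y_1^2\,n(z_1)}\Big).
\]
\end{proposition}

\subsection{The trace of the resolvent as a divergence}
Write $\xi(z)=\Tr G(z)-Nm(z)$.

\begin{lemma}\label{rep}
For $z\in\cD_{r/2}$ with $n(z)\ge1$,
\begin{equation}\label{xi}
\xi(z)=\frac Nm\big(u'W_A+v'W_B\big)+\theta k(z,z)+\cO\Big(\frac1{|y|\,n(z)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
All functions of two variables are evaluated at $(z,z)$. Take $D=M_A$ and $w=u$ in \eqref{W}. Theorem~\ref{local}, \eqref{sum} and $\tr{M_A^2}=m^2(1+a)$ give
\[
W_A+\frac\theta NT_A=s(s-m)-\epsilon_A\tr{M_AG}=m^2(\epsilon_B-a\epsilon_A)+\cO\big((Ny)^{-2}\big).
\]
Multiply this by $u'=(1+b)/\Delta$, multiply its mirror image by $v'=(1+a)/\Delta$, and add. The right side becomes $m^2(\epsilon_A+\epsilon_B)=m(s-m)$, up to $\cO(\rho^{-1}(Ny)^{-2})$. Now apply Proposition~\ref{two} with $z_1=z_2$.
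\end{proof}

\subsection{Proof of Proposition \ref{moment}}
For $z\in\C^+$ let
\[
\varphi(z)=\sum_i\im\log(\lambda_i-z)-N\int\im\log(\lambda-z)\,\dd\mu(\lambda),
\]
with arguments in $(-\pi,0)$. Its boundary value is $-\pi$ times the centered counting function. Therefore
\[
\cL(f)=\frac1\pi\int f'(t)\varphi(t+\ii0)\,\dd t,\qquad\qquad \varphi(z')-\varphi(z'')=\im\int_{z'}^{z''}\xi(z)\,\dd z .
\]
For $t\in\supp f$ and $\sigma\in[-1,1]$, consider the ray $z=t+y(\sigma+\ii)$, $0<y\le r/4$. Along it,
\begin{equation}\label{ray}
\frac{\dd\log n}{\dd\log y}\ge1-\frac{\sqrt2}2>\frac14 .
\end{equation}
Let $z_-$ be the point of the ray where $n=1$, with imaginary part $y_-$, and let $z_+$ be its upper end.

\emph{The ends of the ray.} For real $\lambda\ne t$,
\[
\Big|\im\Big(\log(\lambda-t-\ii0)-\log(\lambda-z_-)-\frac{z_--t}{\lambda-z_-}\Big)\Big|\lesssim\frac{y_-^2}{|\lambda-z_-|^2}.
\]
Indeed, the left side is bounded, and Taylor's formula applies when $|\lambda-z_-|\ge4y_-$. Hence, by Theorem~\ref{local} and $n(z_-)=1$,
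\[
|\varphi(t+\ii0)-\varphi(z_-)|\lesssim y_-|\xi(z_-)|+Ny_-\im(s+m)(z_-)=\cO(1).
\]
Theorem~\ref{local} also gives $\varphi(z_+)=\varphi(E_0+\ii r/4)+\cO(1)$. Since $\int f'=0$, averaging over $\sigma$ yields
\[
\cL(f)=\frac1{2\pi}\im\int f'(t)\int_{-1}^1\int_{z_-}^{z_+}\xi(z)\,\dd z\,\dd\sigma\,\dd t+\cO(\|f'\|_{L^1}).
\]

\emph{The middle of the ray.} Insert \eqref{xi}. By \eqref{ray}, its error term integrates to $\cO(1)$ on each ray. By Lemma~\ref{det}, $k(z,z)$ is $O(1)$ in the bulk and $-\frac14(z-E_*)^{-1}+O(y^{-1/2})$ at an edge. In both cases $\im\int_{z_-}^{z_+}k(z,z)\dd z=O(1)$. These terms contribute $\cO(\|f'\|_{L^1})$. What remains is $\pi^{-1}\im(N\dv V)$ plus its mirror image, where
\[
V=\int_{\{0<y\le r/4,\ n\ge1\}}\nu(z)\frac{u'}{m}GM_A\,\dd^2z,\qquad \nu(z)=\frac12\int_{-1}^1f'(x-y\sigma)(\sigma+\ii)\,\dd\sigma .
\]
Let $\psi(\sigma)=\frac12(\sigma+\ii)\mathbf 1(|\sigma|\le1)$. By Plancherel's theorem,
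\begin{equation}\label{nu}
\int_{\C^+}|\nu|^2\dd^2z=2\pi\int_\R t^2|\widehat f(t)|^2\int_0^\infty|\widehat\psi(yt)|^2\dd y\,\dd t\lesssim\hh f^2 .
\end{equation}

\emph{The divergence.} By \eqref{dG}, $\partial V$ is the composition of the bounded map $Y\mapsto-[Y^\sharp,\tb]$ with the map $Y\mapsto\int\nu\frac{u'}mGYGM_A\,\dd^2z$. The Hilbert--Schmidt inner product of $Y\mapsto P_1YQ_1$ and $Y\mapsto P_2YQ_2$ is $\Tr(P_1P_2^*)\Tr(Q_1Q_2^*)$. So
\[
\dn V^2\lesssim\iint\frac{|\nu_1||\nu_2|}{\rho_1\rho_2}\,|\tr{G_1G_2^*}|\,|\tr{M_A(z_1)M_A(z_2)^*G_2^*G_1}|\,\dd^2z_1\dd^2z_2 .
\]
We have $G_2^*G_1=(G(z_1)-G(\bar z_2))/(z_1-\bar z_2)$, and $1/(Ny_j)\le\rho_j$ on the domain of integration. By Theorem~\ref{local} and Lemma~\ref{det}(b), both traces are $\cO((\rho_1+\rho_2)/|z_1-\bar z_2|)$. Lemma~\ref{meyer} now gives
\begin{equation}\label{schur}
\|N\dv V\|_p^2\le C_p\iint_{\C^+\times\C^+}|\nu_1||\nu_2|\,\frac{\rho_1/\rho_2+\rho_2/\rho_1}{|z_1-\bar z_2|^2}\,\dd^2z_1\dd^2z_2 .
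\end{equation}
The kernel in \eqref{schur} is bounded on $L^2(\C^+)$. By Schur's test with the function $y^{-1/2}\rho^{-1}$, this follows from
\[
\int_{\C^+}\frac{y_2^{-1/2}\rho_2^{-l}}{|z_1-\bar z_2|^2}\,\dd^2z_2\lesssim y_1^{-1/2}\rho_1^{-l},\qquad l=0,2 .
\]
For $l=0$ the integral equals $\pi^2y_1^{-1/2}$. This also settles $l=2$ in the bulk, and at an edge on the region $\rho_2^2\ge\rho_1^2/2$. On the remaining region $|z_1-\bar z_2|\ge\rho_1^2/2$, so the integral is $O(\rho_1^{-3})$, and $\rho_1^{-3}\le y_1^{-1/2}\rho_1^{-2}$. Together with \eqref{nu} we obtain $N\dv V=\cO(\hh f)$, which completes the proof. \qed

\subsection{The characteristic function}
We first prove convergence in distribution for $g\in C_c^\infty$, assuming $E=E_*$ in case (ii). Let $\tilde g(x+\ii y)=(g(x)+\ii yg'(x))\chi(y)$, where $\chi$ is an even smooth cutoff equal to $1$ near $0$. Put $\vartheta(\dd\zeta)=\pi^{-1}\bar\partial\tilde g(\zeta)\,\dd^2\zeta$ and $z=E+\eta\zeta$. The Helffer--Sj\"ostrand formula reads
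\[
\cL(f)=\int\eta\,\xi(z)\,\vartheta(\dd\zeta).
\]
Let $\vartheta_\tau$ be the restriction of $\vartheta$ to $|\im\zeta|\ge\tau$, and let $\cL_\tau$ be the corresponding integral, which is real. Since $|\bar\partial\tilde g|\lesssim|\im\zeta|$, Theorem~\ref{local} gives
\begin{equation}\label{trunc}
\cL(f)-\cL_\tau=\cO(\tau).
\end{equation}

Fix $\tau>0$. By Lemma~\ref{det}(d,e), on the support of $\vartheta_\tau$ we have $n(z)\sim N\mu([E-\eta,E+\eta])\to\infty$. From \eqref{dG} we get $\partial_Y\Tr G=\Tr(Y^\sharp[A,G^2])$. The commutator is antisymmetric when $\bb=1$, so in both symmetry classes
\[
-N^{-1}\partial_Y\Tr G_2=\frac2\bb\,\partial_2\tr{Y[G_2,A]} .
\]
Hence \eqref{ibp}, with $X=G_1M_A(z_1)$, gives for $\lambda\in\R$
\[
\E\big[NW_A(z_1)e^{\ii\lambda\cL_\tau}\big]=\frac{2\ii\lambda}\bb\int\E\big[e^{\ii\lambda\cL_\tau}\,\eta\,\partial_2T_A(z_1,z_2)\big]\,\vartheta_\tau(\dd\zeta_2).
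\]
Combine this identity and its mirror image with Lemma~\ref{rep} and Proposition~\ref{two}. For $\phi(\lambda)=\E e^{\ii\lambda\cL_\tau}$ we obtain, locally uniformly in $\lambda$,
\begin{equation}\label{ode}
\phi'(\lambda)=(\ii\mathfrak m_{N,\tau}-\lambda\mathfrak v_{N,\tau})\phi(\lambda)+o(1),
\end{equation}
where
\[
\mathfrak m_{N,\tau}=\theta\int\eta k(z,z)\,\vartheta_\tau(\dd\zeta),\qquad
\mathfrak v_{N,\tau}=\frac2\bb\iint\eta^2\partial_2k(z_1,z_2)\,\vartheta_\tau(\dd\zeta_1)\vartheta_\tau(\dd\zeta_2).
\]

By Lemma~\ref{det}(d,e), $\eta k(z_1,z_2)$ converges locally uniformly on $(\C\setminus\R)^2$ to
\[
k_\infty(\zeta_1,\zeta_2)=-\frac{\mathbf 1(\im\zeta_1\im\zeta_2<0)}{\zeta_1-\zeta_2}\quad\text{in case (i)},\qquad
k_\infty(\zeta_1,\zeta_2)=-\frac1{2\sqrt{\zeta_1}(\sqrt{\zeta_1}+\sqrt{\zeta_2})}\quad\text{in case (ii)}.
\]
To see this in case (i) near an edge, note that $w_j=\pm\ii\sqrt{E_*-E}\,(1+o(1))$, with the sign of $y_j$. For opposite signs use $(w_1+w_2)^{-1}=(w_1-w_2)/(z_1-z_2)$. The derivatives converge by Cauchy's formula.

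Thus \eqref{ode} and Gronwall's inequality show that $\cL_\tau$ has a Gaussian limit. Now let $\tau\to0$, using \eqref{trunc}, $|k_\infty(\zeta,\zeta)|\lesssim|\im\zeta|^{-1}$ and $|\partial_{\zeta_2}k_\infty|\lesssim|\im\zeta_1\im\zeta_2|^{-1}$. It follows that $\cL(f)$ has a Gaussian limit with mean and variance
\[
\mathfrak m=\theta\int k_\infty(\zeta,\zeta)\,\vartheta(\dd\zeta),\qquad \mathfrak v=\frac2\bb\iint\partial_{\zeta_2}k_\infty\;\vartheta(\dd\zeta_1)\vartheta(\dd\zeta_2).
\]

\subsection{Proof of Theorem \ref{main}}
We evaluate $\mathfrak m$ and $\mathfrak v$. In case (i), $\mathfrak m=0$. For $\im\zeta_1>0>\im\zeta_2$ we have
\[
\partial_{\zeta_2}k_\infty=-(\zeta_1-\zeta_2)^{-2}=\int_0^\infty te^{\ii t(\zeta_1-\zeta_2)}\dd t .
\]
Stokes' formula gives $\int_{\C^+}e^{\ii t\zeta}\vartheta(\dd\zeta)=(2\pi\ii)^{-1}\int g(x)e^{\ii tx}\dd x$. Therefore
\[
\mathfrak v=\frac4\bb\int_0^\infty t\,\frac{|\widehat g(t)|^2}{2\pi}\,\dd t=\frac1{\bb\pi}\hh g^2 .
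\]
In case (ii), $k_\infty(\zeta,\zeta)=-1/(4\zeta)$, so $\mathfrak m=\theta g(0)/4$. Moreover,
\[
\partial_{\zeta_2}k_\infty=\int_0^\infty t\,\Psi_t(\zeta_1)\Psi_t(\zeta_2)\,\dd t,\qquad \Psi_t(\zeta)=\frac{e^{-t\sqrt\zeta}}{2\sqrt\zeta}.
\]
Stokes' formula gives
\[
\int\Psi_t\,\dd\vartheta=\frac1\pi\int g(x)\im\Psi_t(x+\ii0)\,\dd x=-\frac1\pi\int_0^\infty g(-x^2)\cos(tx)\,\dd x=-\frac{\widehat{g_0}(t)}{\sqrt{2\pi}} .
\]
Hence $\mathfrak v=\hh{g_0}^2/(2\bb\pi)$. In both cases Fubini's theorem applies, because $|\bar\partial\tilde g|\lesssim|\im\zeta|$ and $\re\sqrt\zeta\ge|\im\zeta|/(2|\zeta|^{1/2})$.

Now let $g$ be admissible. Its mollifications $g^{(l)}$ converge to $g$ in $\|\cdot\|_*$, hence also uniformly. By Proposition~\ref{moment} and scale invariance, replacing $g$ by $g^{(l)}$ changes $\cL(f)$ by $\cO(\|g-g^{(l)}\|_*)$. The limiting means converge as $l\to\infty$, and so do the variances in case (i). In case (ii), the smooth case, Proposition~\ref{moment} and Fatou's lemma show that $\hh{g_0}\lesssim\|g\|_*$ for smooth $g$. So $(g^{(l)})_0$ is a Cauchy sequence in $\dot H^{1/2}$ with limit $g_0$, and the variances converge here too. This proves convergence in distribution.

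For general $E$ in case (ii), write $f(x)=g(\kappa_N+(x-E_*)/\eta)$ with $\kappa_N\to\kappa$. As $\|g(\kappa_N+\cdot)-g(\kappa+\cdot)\|_*\to0$, Proposition~\ref{moment} reduces the claim to the case $E=E_*$. Finally, the same proposition bounds all moments of $\cL(f)$ uniformly in $N$, so the moments converge. \qed

\section{Proof of Theorem \ref{local}}\label{s:local}

We may assume $y>0$. Fix $x$ and $D$, and regard all quantities as functions of $y\in(0,r]$. Both $\rho(y)$ and $y^{1/2}/\rho(y)$ are non-decreasing. Put
\[
\Lambda=|\cE(1)|+|\cE(A)|+|\cE(D)|.
\]
Then $|\epsilon_A|+|\epsilon_B|\lesssim\Lambda$ by \eqref{sum}. Using $\hs G^2=\im s/y$, Lemma~\ref{det} and \eqref{dG}, we have the deterministic bounds
\begin{equation}\label{apriori}
\hs G^2\lesssim\frac{\rho+\Lambda}y,\qquad |\partial_y\Lambda|\lesssim\frac{\im s+\rho}y\lesssim\frac{\rho+\Lambda}y,\qquad|\nabla\tr{D'G}|\lesssim\frac{\hs G}y .
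\end{equation}
Since $y\im s(y)$ is non-decreasing, integrating the second bound gives
\begin{equation}\label{mono}
y\Lambda(y)\lesssim y'\big(\rho(y')+\Lambda(y')\big),\qquad 0<y\le y'\le r .
\end{equation}

\subsection{The estimate with a cutoff}
Let $\varepsilon>0$ be a small constant. Let $\chi\in[0,1]$ be a fixed Lipschitz function of $\Lambda/(\varepsilon\rho)$, equal to $1$ for $\Lambda\le2\varepsilon\rho$ and to $0$ for $\Lambda\ge3\varepsilon\rho$. We claim that
\begin{equation}\label{cut}
\chi\Lambda=\cO\Big(\frac1{Ny}\Big)\qquad\text{if }n(y)\ge1 .
\end{equation}

On $\{\Lambda\le3\varepsilon\rho\}$ we have $|s|\sim1$ and $\hs G^2\lesssim\rho/y$. There we define
\[
\hat u=u+\epsilon_A/s,\qquad \hat M=(A-\hat u)^{-1},\qquad Z(D')=\tr{D'(G-\hat M)} .
\]
For small $\varepsilon$ we have $\|\hat M\|\lesssim1$, and by construction $\tr{(A-\hat u)G-1}=0$. Consider the Lipschitz field $X=\chi s^{-1}GD'\hat M$, extended by zero. We split $\partial X$ into two parts.

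In the first part the scalars $\chi,s,\hat u$ are frozen. By \eqref{W} with $w=\hat u$, and since $|T[D'\hat M](z,z)|\lesssim\hs G^2$, this part contributes $\chi Z(D')+O(\rho/(Ny))$ to $\dv X$. By (R1) it contributes $O(\rho/y)$ to $\dn X$.

The second part consists of terms $(\partial_YF)Q$ with $F\in\{\chi,s,\hat u\}$. By \eqref{apriori},
\[
|\nabla F|\hs Q\lesssim\frac{\hs G^2}{\rho y}\lesssim\frac1{y^2}\le\frac{N\rho}y ,
\]
where the last step is $n\ge1$. By (R2), this part contributes $O(\rho/(Ny))$ to $\dv X$ and $O(\rho/y)$ to $\dn X$. Lemma~\ref{meyer} therefore gives
\begin{equation}\label{Z}
\chi Z(D')=\cO\Big(\frac\rho{Ny}\Big).
\end{equation}

Let $Z_A=Z(1)=s-m_A(\hat u)$, and let $Z_B=s-m_B(v+\epsilon_B/s)$ be its mirror image. The proof of \eqref{Z} used only the support of $\chi$ and the bound on $|\nabla\chi|$, so \eqref{Z} holds for $Z_B$ with the same $\chi$. Taylor expansion and \eqref{sum} give
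\[
Z_A=m(\epsilon_B-a\epsilon_A)+O(\Lambda^2),\qquad Z_B=m(\epsilon_A-b\epsilon_B)+O(\Lambda^2),
\]
with $a,b$ evaluated at $(z,z)$. The determinant of this system has modulus $|m^2\Delta|\sim\rho$. Also $\Lambda\lesssim|\epsilon_A|+|\epsilon_B|+|Z(D)|$. Hence, on $\{\Lambda\le3\varepsilon\rho\}$,
\[
\Lambda\le C\rho^{-1}\big(|Z_A|+|Z_B|+|Z(D)|\big)+C\rho^{-1}\Lambda^2 ,
\]
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ with $6C\varepsilon\le1$. The last term is absorbed into the left side, and \eqref{Z} proves \eqref{cut}.

\subsection{The initial scale}
At $y=r$ all resolvents are bounded. The Gromov--Milman inequality \cite[Section 4.4]{AGZ} gives $\PP(|\cE(D')-\E\cE(D')|>t)\le2e^{-cN^2t^2}$.

We also need the means to vanish. If $\mathsf a,\mathsf b$ are free with laws $\mu_\alpha,\mu_\beta$, then the conditional expectation of $(\mathsf a+\mathsf b-z)^{-1}$ given $\mathsf a$ is $(\mathsf a-\omega_\beta(z))^{-1}$, where $\omega_\beta=\lim_Nu$ \cite{Bi}. By asymptotic freeness \cite{Vo,CS}, it follows that $\E\cE(1)\to0$ and $\E\cE(A)\to0$. The convergence is uniform in $x$, by equicontinuity. In particular $s-m$ and $\epsilon_A$ tend to $0$ in probability. Taking expectations in \eqref{W}, with $DM_A$ in place of $D$ and $w=u$, gives
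\[
\E\big[s\,\cE(D)-\epsilon_A\tr{DM_AG}\big]=O(1/N).
\]
So $\E\cE(D)\to0$ uniformly in $D$. We conclude that, for every $p$,
\begin{equation}\label{init}
\PP\big(\Lambda(r)>\varepsilon\rho(r)\big)\le C_pN^{-p}.
\end{equation}

\subsection{Removing the cutoff}
Let $t_j=re^{-c_0j}$ for $j\ge0$. By \eqref{apriori} and Gronwall's inequality, we can choose the constant $c_0>0$ so that
\begin{equation}\label{cont}
\Lambda(t_j)\le\varepsilon\rho(t_j)\quad\Longrightarrow\quad\Lambda(y)\le2\varepsilon\rho(y)\ \text{ for all }y\in[t_{j+1},t_j].
\end{equation}

Suppose first that $n(y)\ge1$, and let $J$ be the largest index with $t_J\ge y$. For $0\le j\le J$, let $\Omega_j$ be the event that $j$ is the first index with $\Lambda(t_j)>\varepsilon\rho(t_j)$. Outside these events $\chi(y)=1$, by \eqref{cont}.

On $\Omega_j$ with $j\ge1$, \eqref{cont} gives $\Lambda(t_j)\le2\varepsilon\rho(t_j)$, and so $\chi(t_j)=1$. Markov's inequality with \eqref{cut}, and the bound \eqref{mono}, then give
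\[
\PP(\Omega_j)\le C_p\,n(t_j)^{-p-1},\qquad\qquad Ny\Lambda(y)\lesssim n(t_j)\quad\text{on }\Omega_j .
\]
Both bounds also hold for $j=0$, by \eqref{init}, $\Lambda(r)\lesssim1$ and $n(r)\sim N$. Since $n(t_j)\ge e^{c_0(J-j)}$,
\[
\E(Ny\Lambda(y))^p\le\E(Ny\chi\Lambda(y))^p+C_p\sum_{j=0}^Jn(t_j)^{-1}\le C_p' .
\]

If $n(y)<1$, choose $y'>y$ with $n(y')=1$. Then \eqref{mono} gives $Ny\Lambda(y)\lesssim1+Ny'\Lambda(y')=\cO(1)$. This completes the proof. \qed

\section{Proof of Proposition \ref{two}}\label{s:two}

Write $y=|y_1|$ and $\rho=\rho_1$; note that $\rho_2\sim\rho$. The function $K-k$ is holomorphic in $z_2$. One of the two circles around $z_2$ of radii $|y_2|/4$ and $|y_2|/2$ stays at distance at least $|y_2|/8$ from $z_1$. By Cauchy's formula, it therefore suffices to prove the bound on $K-k$ for $z_1,z_2\in\cD_r$ with $|z_1-z_2|\sim y$.

We write $\approx$ for equality up to $\cO(1/(Ny^2))$. Abbreviate $M_j=M_A(z_j)$ and $S=G_2AG_1$. By Theorem~\ref{local} and $n\gtrsim1$ we have $\hs{G_j}^2=\cO(\rho/y)$. Consequently $\tr{SD}=\cO(\rho/y)$ and $\hs S\hs{G_j}=\cO(\rho/y^2)$.

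\subsection{Reduction to one scalar}
For the field $X=SD'$,
\[
\partial_YX=-G_2[Y^\sharp,\tb]SD'-S[Y^\sharp,\tb]G_1D' .
\]
By (R1), $\dn X=\cO(\rho/y^2)$, so $\dv X\approx0$ by Lemma~\ref{meyer}. The terms in (R1) that contain $\theta$ are also $\approx0$. Thus
\[
\tr{G_2\tb}\tr{SD'}-s_2\tr{\tb SD'}+\tr{S\tb}\tr{G_1D'}-\tr S\tr{\tb G_1D'}\approx0 .
\]
Eliminate $\tb$ by means of $\tb G_j=1-(A-z_j)G_j$ and $G_j\tb=1-G_j(A-z_j)$. The left side equals
\[
s_2\tr{(A-u_2)SD'}-s_2\tr{AG_1D'}-\epsilon_A(z_2)\tr{SD'}-\gamma\tr{G_1D'}+\tr S\tr{((A-u_1)G_1-1)D'},
\]
where $\gamma=\tr{S(A-u_1)}-\tr{G_2A}=\cO(\rho/y)$ does not depend on $D'$. By Theorem~\ref{local}, the third and fifth terms are $\approx0$. Take $D'=DM_2$ and apply Theorem~\ref{local} to the remaining traces with one resolvent. This gives
\[
\tr{SD}\approx\tr{ADM_1M_2}+\frac\gamma{m_2}\tr{DM_1M_2}.
\]

Let $q=(u_1-u_2)/(z_1-z_2)$. The resolvent identity, Theorem~\ref{local} and $|z_1-z_2|\sim y$ give
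\[
\tr{DAG_2G_1}\approx q\tr{ADM_1M_2}.
\]
Now $T[D]=\tr{SD}-\tr{DAG_2G_1}$ and $AM_2=1+u_2M_2$. With the random scalar $\gamma'=\gamma+(1-q)u_2m_2$, which does not depend on $D$, we obtain
\begin{equation}\label{TD}
T[D]\approx(1-q)\tr{DM_1}+\frac{\gamma'}{m_2}\tr{DM_1M_2}.
\end{equation}

\subsection{Determination of the scalar}
Let $\Theta=T[A]=\tr{G_1A[G_2,A]}$. If $P$ is a function of $H$, then $\tr{P[G_2,A]}=0$. Taking $P=G_1$ shows that $T[1]=0$. Taking $P=G_1H$, and using $[G_2,\tb]=-[G_2,A]$, shows that
\[
\Theta=\tr{G_1\tb[G_2,\tb]}.
\]
So $\Theta$ is its own mirror image. The choices $D=A-u_1$ and $D=1$ in \eqref{TD} give
\begin{equation}\label{pair}
\Theta\approx1-q+\gamma',\qquad\qquad 0\approx1-q+(1+a)\gamma' .
\end{equation}
By \eqref{quot}, $1-q=-b(1+a)/\Delta$. Eliminating $\gamma'$ from \eqref{pair}, and then passing to the mirror image, we find
\[
(1+a)\Big(\Theta+\frac{ab}\Delta\Big)\approx0,\qquad\qquad(1+b)\Big(\Theta+\frac{ab}\Delta\Big)\approx0 .
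\]
One of the two prefactors may vanish; on the diagonal, $m'=m^2(1+a)(1+b)/\Delta$. By Lemma~\ref{det}(c), however, at least one is bounded below. Hence $\Theta\approx-ab/\Delta$, and the first relation in \eqref{pair} gives $\gamma'\approx b/\Delta$.

Finally, take $D=M_1$ in \eqref{TD}:
\[
T_A\approx\frac b\Delta\Big(\frac{\tr{M_1^2M_2}}{m_2}-(1+a)\tr{M_1^2}\Big).
\]
Differentiating the definition of $a$ shows that $\partial_1a$ is $u_1'/m_1$ times the last bracket. Since $|u_1'|\lesssim1/\rho$,
\[
\frac{u_1'}{m_1}T_A=\frac{b\,\partial_1a}\Delta+\cO\Big(\frac1{Ny^2\rho}\Big).
\]
Adding the mirror image gives $K=\partial_1(ab)/\Delta+\cO(1/(yn))=k+\cO(1/(yn))$, as claimed. \qed

\appendix
\section{}

\begin{proof}[Proof of Lemma~\ref{det}]
For $z\in\C^+$, the system $v=z+h_A(u)$, $u=z+h_B(v)$ has only one solution in $(\C^+)^2$. Indeed, $\im h_A\ge0$ and $\im h_B\ge0$ on $\C^+$. So $u\mapsto z+h_B(z+h_A(u))$ maps $\C^+$ into $\{\im u\ge y\}$, and by the Schwarz lemma it has at most one fixed point. It therefore suffices to construct solutions locally. Below, ``close'' means as close as we like, for $r$ small and $N$ large.

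\emph{Bulk.} We have $h_A\to h_\alpha$ and $h_B\to h_\beta$ locally uniformly on $\C^+$. By \eqref{bulkfact} and the implicit function theorem, the system has a solution that is holomorphic in a fixed disc around $E_0$ and close to $(u_0,v_0)$. Thus $u,v,m$ continue holomorphically from $\C^+$ to this disc, are bounded there, and have imaginary parts $\sim1$. This gives (a) and the bound on the density. For each choice of the signs of $y_1$ and $y_2$, the functions $a$ and $b$ continue to bounded holomorphic functions on a fixed bidisc.

If $y_1y_2>0$, then $\Delta$ is close to $1-h'_\alpha(u_0)h'_\beta(v_0)\neq0$ or to its conjugate. So $k=O(1)$, and (c) follows from
\[
\Delta=(1+a)+(1+b)-(1+a)(1+b).
\]
If $y_1y_2<0$, then $1+b$ is close to $|m_\beta(v_0)|^{-2}\int|t-v_0|^{-2}\dd\mu_\beta(t)>0$, and $|u_1-u_2|\sim1$. By \eqref{quot}, $\Delta$ is $z_1-z_2$ times a holomorphic function of modulus $\sim1$ on a fixed bidisc. This proves (c) and (d), and (b) is immediate.

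\emph{Edge.} By the distance condition in Definition~\ref{edge}, $m_A\to m_\alpha$ and $m_B\to m_\beta$ uniformly in complex neighborhoods of $u_0$ and $v_0$. The derivatives $m_\alpha'(u_0)$ and $m'_\beta(v_0)$ are positive. So $\Phi_N(t)=m_A^{-1}(t)+m_B^{-1}(t)+1/t$ converges uniformly to $\Phi$ near $m_0$. By Hurwitz's theorem it has a unique critical point $t_*$ near $m_0$, which is real by symmetry. Put $E_*=\Phi_N(t_*)$; then $E_*\to E_0$.

Since $\Phi''(m_0)>0$, we can write $\Phi_N-E_*=\phi_N^2$. Here $\phi_N$ is univalent on a fixed disc, and is real and increasing on the real axis with $\phi_N'\sim1$. The functions
\[
m=\phi_N^{-1}(w),\qquad u=m_A^{-1}(m),\qquad v=m_B^{-1}(m)
\]
are then univalent in $w$ on a fixed disc around $0$, with difference quotients of modulus $\sim1$. They are real and increasing for real $w$, so they preserve the upper half-plane. With $w=\sqrt{z-E_*}$ they solve \eqref{sub}, and by uniqueness they are the Stieltjes transform and the subordination functions. This gives (a) and the bound on the density.

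The functions $1+a$ and $1+b$ are close to the positive numbers $m_\alpha'(u_0)/m_0^2$ and $m_\beta'(v_0)/m_0^2$. By \eqref{quot},
\[
\Delta=(w_1+w_2)\,\Gamma(w_1,w_2),\qquad\Gamma=(1+b)\frac{w_1-w_2}{u_1-u_2},
\]
where $\Gamma$ is holomorphic with $|\Gamma|\sim1$ on a fixed bidisc. Since $\re w_j>0$ and $\dd w/\dd z=1/(2w)$, statements (b), (c) and (e) follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{meyer}]
Let $(e_j)$ be a basis of the Lie algebra that is orthonormal for $\Tr(X^*Y)$. Let $\mathsf d_j$ be the derivative along $U\mapsto e^{te_j}U$, and put $X_j=\Tr(e_j^*X)$. Then
\[
N^2\dv X=(1+\theta)\sum_j\mathsf d_jX_j,\qquad\qquad\sum_{i,j}|\mathsf d_iX_j|^2\le N^2\dn X^2 .
\]
The operator $L=-\sum_j\mathsf d_j^2$ is the Laplacian of a bi-invariant metric. It commutes with each $\mathsf d_j$, and the metric has non-negative Ricci curvature. Bakry's theorem \cite{Bak} (see \cite{Ar} for compact groups) states that, for $1<p<\infty$ and smooth $F$,
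\begin{equation}\label{riesz}
C_p^{-1}\|L^{1/2}F\|_p\le\Big\|\Big(\sum_j|\mathsf d_jF|^2\Big)^{1/2}\Big\|_p\le C_p\|L^{1/2}F\|_p ,
\end{equation}
with $C_p$ depending only on $p$.

By approximation we may assume that $X$ is smooth. Let $F$ be smooth with mean zero, and let $p'$ be the exponent conjugate to $p$. Integration by parts, H\"older's inequality and the upper bound in \eqref{riesz} give
\[
\Big|\E\,F\sum_j\mathsf d_jX_j\Big|=\Big|\sum_j\E\,(\mathsf d_jL^{-1/2}F)(L^{1/2}X_j)\Big|\le C_{p'}\|F\|_{p'}\Big\|\Big(\sum_j|L^{1/2}X_j|^2\Big)^{1/2}\Big\|_p .
\]
Apply the lower bound in \eqref{riesz} to $\sum_j\gamma_jX_j$, with independent standard Gaussians $\gamma_j$, and average the $p$-th powers over $\gamma$. The moments of a Gaussian vector in a Hilbert space are comparable, with constants depending only on $p$. So the last norm is at most $C_p\|(\sum_{i,j}|\mathsf d_iX_j|^2)^{1/2}\|_p$. Since $\dv X$ has mean zero, the lemma follows by duality.
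\end{proof}

\end{document}
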